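# ℚ-Fano threefolds whose anticanonical classes are divisible by an integer $q\ge 8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We complete the classification of terminal ℚ-factorial Fano threefolds of Picard number one and Fano index at least $8$. There are exactly twelve families: four weighted projective spaces and eight families of weighted hypersurfaces. In particular, we rule out the two numerical types of index $8$ whose existence was open, with baskets $(7,13)$ and $(3,5,11)$. For the four types for which only examples were known, we determine the equations and the number of moduli.

## 1. Introduction

ℚ-Fano threefolds are among the end products of the minimal model program. Their possible Hilbert series form a finite list, but for most entries of the list one does not know which threefolds, if any, realize them. As in the smooth case, it is natural to start from those whose anticanonical class is highly divisible.

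Suzuki [Su] showed that the Fano index $q$ is at most $19$. Brown and Suzuki [BS] listed the numerical candidates with $q\ge3$ and realized some of them in weighted projective spaces. Prokhorov [P1] excluded $q=10$ and characterized the toric examples with $q\geq 11$. In [P2] he treated the threefolds of large degree with $q\le 9$.

The closest works to the present one are two later papers of Prokhorov. In [P3] he proved that every ℚ-Fano threefold with $q\ge8$ is rational, and in [P4] he finished the classification for $q=13$. (For characterizations of a similar kind with $q=1$, see Jiang [J].) After these works, six numerical types with $q\ge8$ remained. Four of them are realized by weighted hypersurfaces, but it was not known whether there are other examples. For the other two, existence was open [P3, §9].

In this paper we settle all six types. First, the two doubtful types do not exist (Theorem 1). Second, every threefold of the other four types is a weighted hypersurface, which completes the classification for $q\ge8$ (Theorem 2). Third, the equations in these four families can be put in explicit normal forms. One family consists of exactly four threefolds, and the others have $1$, $3$ and $5$ moduli (Theorem 3).

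The papers [P1]–[P3] proceed by Sarkisov links. We work instead with the graded ring $R$ of a $q$-th root of $-K_X$, which is a Gorenstein unique factorization domain. Two generators of low degree cut out a curve $\Gamma$ with anti-ample dualizing sheaf. Duality on $\Gamma$ forces every proper subcurve to have no first cohomology in seven consecutive twists, and this leaves very few possibilities for the components.

In four cases $\Gamma$ turns out to be a weighted projective line, and $R$ is recovered by the hyperplane section principle. In the other two, $\Gamma$ is a multiple curve, and its conormal bundle gives a contradiction. The tools are classical: linkage [PS], the filtration of a multiple curve [BF], and Mori's comparison of the conormal bundle with the canonical sheaf [M2, §2].

**Notation and Terminology**

We work over $\mathbb C$. A *ℚ-Fano threefold* is a projective threefold $X$ with terminal ℚ-factorial singularities, Picard number one and ample $-K_X$. Its *index* $q$ is the largest integer such that $-K_X\sim_{\mathbb Q}qA$ for a Weil divisor $A$. We record its basket [R] by listing the local indices. The symbol $X_d\subset\mathbb P(a_0,\dots,a_4)$ denotes a hypersurface of degree $d$. The subscript of a homogeneous element $x_i$ or $y_i$ is its degree.

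## 2. Some numerical data

We begin with the known results. They rest in part on a computer enumeration of baskets; no further machine computation is used below.

**Proposition 1** ([P1, Theorem 1.4, Proposition 3.6], [P2, §1], [P3, §§3, 9], [P4]). *Let $X$ be a ℚ-Fano threefold of index $q\ge8$. Then $\operatorname{Cl}X=\mathbb ZA$ and $-K_X\sim qA$. Either $X$ is one of*
$$\mathbb P(3,4,5,7),\quad \mathbb P(2,3,5,7),\quad \mathbb P(1,3,4,5),\quad \mathbb P(1,2,3,5),$$
$$X_{12}\subset\mathbb P(3,4,5,6,7),\quad X_6\subset\mathbb P(1,2,3,4,5),\quad X_6\subset\mathbb P(1,2,3,3,5),\quad X_{10}\subset\mathbb P(1,2,3,5,7),$$
*or it has the invariants in one of the following rows.*

| Case | $q$ | basket | $A^3$ | $h^0(mA)$, $m=1,\dots,4$ |
|---|---|---|---|---|
| 1 | 11 | $(2,5,7)$ | $1/70$ | $1,1,1,2$ |
| 2 | 11 | $(2,2,3,4,7)$ | $1/84$ | $0,1,1,2$ |
| 3 | 9 | $(2,2,2,5,7)$ | $1/70$ | $0,1,1,2$ |
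| 4 | 8 | $(5,7)$ | $1/35$ | $1,1,2,3$ |
| 5 | 8 | $(7,13)$ | $4/91$ | $1,1,2,3$ |
| 6 | 8 | $(3,5,11)$ | $4/165$ | $0,1,1,2$ |

From now on $X$ belongs to one of these six cases. Put
$$R=\bigoplus_{m\ge0}H^0(X,\mathcal O_X(mA)).$$
Since $\operatorname{Cl}X=\mathbb ZA$, the ring $R$ is factorial. Kawamata–Viehweg vanishing and Serre duality give $H^i(\mathcal O_X(mA))=0$ for $i=1,2$ and all $m$. Hence $R$ is Gorenstein, with canonical module $R(-q)$.

We regard $X$ as the stack $[(\operatorname{Spec}R\setminus0)/\mathbb G_m]$, on which $\mathcal O(1)=\mathcal O_X(A)$ is invertible. Near a point of index $r$, this stack is the quotient of the index one cover by $\mu_r$. Sections of $\mathcal O(m)$ are the functions of weight $m$ modulo $r$ on that cover.

Curves on $X$ are taken to be closed substacks. Thus smoothness, branches and local rings always refer to the index one cover. Note that $X$ may also have singular points of index one.

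An odd prime $r$ occurs at most once in each basket above. When it occurs, it corresponds to a cyclic quotient point [R, §6], which we denote by $P_r$.

**Lemma 2.1.** *The weights of local coordinates at $P_7$ in Cases 1–5 are, respectively,*
$$(1,4,6),\quad(2,4,5),\quad(2,3,4),\quad(1,3,4),\quad(1,3,4).$$
*In Case 5 the weights at $P_{13}$ are $(1,8,12)$. In Case 6 they are $(1,3,4)$ at $P_5$ and $(2,8,9)$ at $P_{11}$.*

Proof. By the terminal lemma and $-K_X\sim qA$, the weights at $P_r$ have the form $(w_1,w_2,w_3)=(\alpha,-\alpha,q)$. Choose large integers $m_i\equiv w_i \pmod r$ divisible by all the other local indices. General members of $|m_iA|$ are coordinate planes at $P_r$. Elsewhere they are Cartier and meet properly. Thus $m_1m_2m_3A^3\in\frac1r+\mathbb Z$, that is,
$$-q\alpha^2\cdot rA^3\equiv1\pmod r.$$
Since $r$ is prime, this determines $\alpha$ up to sign, and gives the stated values. ∎

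Take $(a,b)$ as in the next table, and choose $0\neq x_a\in R_a$ and $x_b\in R_b\setminus (x_a)$. The element $x_a$ has the least positive degree in $R$, so it is prime. Hence $x_a,x_b$ is a regular sequence, and
$$\bar R=R/(x_a,x_b)$$
is a two-dimensional Gorenstein ring with canonical module $\bar R(-\kappa)$, where $\kappa=q-a-b$.

Let $\Gamma\subset X$ be the curve defined by $x_a=x_b=0$. It passes through every point whose index divides neither $a$ nor $b$.

| Case | $(a,b)$ | $\kappa$ | $A\cdot\Gamma$ | points known to lie on $\Gamma$ |
|---|---|---|---|---|
| 1 | $(1,4)$ | 6 | $4/70$ | $P_5,P_7$ |
| 2 | $(2,4)$ | 5 | $8/84$ | $P_3,P_7$ |
| 3 | $(2,3)$ | 4 | $6/70$ | $P_5,P_7$ |
| 4 | $(1,3)$ | 4 | $3/35$ | $P_5,P_7$ |
| 5 | $(1,3)$ | 4 | $12/91$ | $P_7,P_{13}$ |
| 6 | $(2,3)$ | 3 | $24/165$ | $P_5,P_{11}$ |

The values of $h^0(mA)$ show that, in every case,
$$\bar R_j=0\qquad\text{for }0<j\le6-\kappa. \tag{1}$$

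## 3. Study of the curve $\Gamma$

In this section we restrict the components of $\Gamma$ and rule out Cases 5 and 6. We first consider an integral $\Gamma$.

**Lemma 3.1.** *Let $P_r,P_{r'}$ be the two points in the table. If $\Gamma$ is integral, then*
$$\kappa A\cdot\Gamma\le\frac1r+\frac1{r'}.$$
*If equality holds, then $\Gamma$ is the weighted projective line $\mathbb P(r,r')$.*

Proof. Let $g$ be the genus of the normalization of $\Gamma$. Then
$$-\kappa A\cdot\Gamma=\deg\omega_\Gamma=2g-2+\sum_Q\Bigl(1-\frac1{r_Q}+c_Q\Bigr).$$
Here $Q$ runs over the points of the normalization, $r_Q$ is the order of the stabilizer, and $c_Q\ge0$ is the degree of the conductor at $Q$.

A point $Q$ over $P_r$ has $r_Q=r$ or $r_Q=1$. In the latter case $\Gamma$ has at least $r$ branches at $P_r$, so $c_Q\ge1$. The same applies to $P_{r'}$, and the inequality follows. Equality forces $g=0$, a trivial conductor, and exactly two orbifold points. ∎

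Next let $Z\subset\Gamma$ be a subcurve defined by a homogeneous ideal $J\subset\bar R$. Graded local duality gives
$$H^1(\mathcal O_Z(m))^\vee\simeq(0:J)_{-m-\kappa}. \tag{2}$$

**Lemma 3.2.** *We have $H^1(\mathcal O_Z)=0$. If $Z\ne\Gamma$, then $H^1(\mathcal O_Z(m))=0$ for all $m\ge-6$.*

Proof. The first assertion follows from $\kappa>0$. If $J\neq0$, then $(0:J)$ is a proper ideal. By (1), it vanishes in degrees at most $6-\kappa$. ∎

**Lemma 3.3.** *Suppose that $\Gamma$ is not integral, and let $C$ be an irreducible component with its reduced structure.*

*1) The curve $C$ is unibranch, and it is smooth at all points of index at most $7$. At a point $P\in C$ of index $r$, let $t$ be a parameter of the normalization which is an eigenfunction, of weight $\tau_P$. If $j\ge0$ and $j\tau_P$ is congruent modulo $r$ to one of $0,-1,\dots,-6$, then $t^j\in\widehat{\mathcal O}_{C,P}$.*

*2) For each $P\in C$ of index $r>1$, let $\theta_P=n/r$, where $0<n<r$ and $n\tau_P\equiv-1\pmod r$. Then*
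$$A\cdot C=1-\sum_P\theta_P,\qquad \sum_P\lfloor m\theta_P\rfloor\ge m-1\quad(1\le m\le6). \tag{3}$$

*3) Two distinct components of $\Gamma$ have at most one common point.*

Proof. Let $\nu:\tilde C\to C$ be the normalization, and put $\mathcal Q=\nu_*\mathcal O_{\tilde C}/\mathcal O_C$. There is an exact sequence
$$H^0(\mathcal O_{\tilde C}(m))\to H^0(\mathcal Q(m))\to H^1(\mathcal O_C(m))\to H^1(\mathcal O_{\tilde C}(m))\to0.$$
The first map is zero for $m\le0$. Lemma 3.2 therefore gives
$$H^0(\mathcal Q(m))=H^1(\mathcal O_{\tilde C}(m))=0\qquad(-6\le m\le0). \tag{4}$$

Thus the $\mu_r$-representation $\mathcal Q_P$ has none of the weights $0,-1,\dots,-6$. This proves the assertion about $t^j$, and shows that $\mathcal Q_P=0$ for $r\le7$.

For $r=11$ or $13$, note that $\mathcal Q_P$ surjects onto the permutation representation on the branches, modulo constants. Two orbits of branches would give the weight $0$. A free orbit would give every nonzero weight. Hence there is only one branch, which proves 1).

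By (4) with $m=0$, the coarse curve of $\tilde C$ is $\mathbb P^1$. Let $D$ be the ℚ-divisor on it defined by a rational section of $\mathcal O(1)$. Its coefficient at $P$ is $j/r$ with $j\tau_P\equiv1\pmod r$. Hence
$$D=\lceil D\rceil-\sum\theta_PP.$$
By (4), we have $\deg\lceil mD\rceil\le1$ for $1\le m\le6$. Since $\deg D>0$, it follows that $\deg\lceil D\rceil=1$, and we obtain (3).

Finally, two components $C,C'$ with two common points would satisfy $H^1(\mathcal O_{C\cup C'})\ne0$, contrary to Lemma 3.2. ∎

If $C$ is smooth at $P_r$, then $\tau_{P_r}$ is one of the three coordinate weights there. We also note a consequence of (3). Let $N$ be the least common multiple of the local indices, and write $A\cdot C=k/N$. Then
$$k\tau_{P_r}\equiv N/r\pmod r\quad\text{if }P_r\in C,\qquad r\mid k\quad\text{if }P_r\notin C. \tag{5}$$

**Lemma 3.4.** *In Case 5 or 6, let $C\subset X$ be a smooth curve, and let $\mathcal N$ be $\mathcal I_C/\mathcal I_C^2$ modulo torsion. Then*
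$$\deg\mathcal N=K_X\cdot C-\deg\omega_C-i$$
*for an integer $i\ge0$. If $i=0$, then $X$ is smooth along $C$.*

Proof. As in [M2, §2], consider the map
$$\textstyle\bigwedge^2\mathcal N\otimes\omega_C\to\omega_X|_C,\qquad (f\wedge g)\otimes dh\mapsto df\wedge dg\wedge dh.$$
It is an isomorphism wherever the stack $X$ is smooth. The remaining points are isolated hypersurface singularities of index one. At such a point the map vanishes, since the image of $\Omega^3_X\to\omega_X$ is given by the Jacobian ideal. We take for $i$ the length of the cokernel. ∎

**Lemma 3.5.** *No ℚ-Fano threefold has the invariants of Case 5.*

Proof. We have $\kappa A\cdot\Gamma=48/91>20/91$, so $\Gamma$ is not integral by Lemma 3.1.

A component through $P_7$ has degree less than $1/7$, so it also passes through $P_{13}$. By Lemma 3.3, there is exactly one such component $C$. Let $k/91$ be its degree and $n$ its multiplicity in $\Gamma$. By (5) and Lemma 2.1,
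$$nk\in\{5,12\},\qquad k<12,\qquad k\equiv2,5\text{ or }6\pmod7.$$
Thus $k=2$, $5$ or $6$.

If $k=2$, then $\tau_{P_{13}}\equiv10\equiv-3$. By Lemma 3.3, the curve is smooth at $P_{13}$. This is impossible, since $10$ is not a coordinate weight there.

If $k=5$, then $(\theta_{P_7},\theta_{P_{13}})=(5/7,3/13)$. This violates (3) for $m=4$.

Hence $k=6$, and $\Gamma=2C$ as a cycle. Now $\tau_{P_{13}}\equiv-1$, so $C$ is smooth, with $\deg\omega_C=-20/91$.

The ideal $\mathcal J$ of $C$ in $\mathcal O_\Gamma$ equals its own annihilator. Indeed, this holds at the generic point, and neither curve has embedded points. By duality, $\mathcal J\simeq\omega_C(4)$, which has degree $4/91$.

Let $\mathcal K$ be the kernel of the surjection $\mathcal N\to\mathcal J$. By Lemma 3.4,
$$\deg\mathcal K\le\frac{-48+20-4}{91}=-\frac{32}{91}.$$
On the other hand, $x_1$ and $x_3$ generate $\mathcal K$ generically. So one of $\mathcal O_C(-1)$ and $\mathcal O_C(-3)$ maps nontrivially to $\mathcal K$. Their degrees are $-6/91$ and $-18/91$, a contradiction. ∎

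Case 6 needs a closer look.

**Lemma 3.6.** *In Case 6 we have $\Gamma=4C$ as a cycle, where $C\simeq\mathbb P(5,11)$ and $A\cdot C=2/55$. Moreover $\tau_{P_5}=3$ and $\tau_{P_{11}}=8$.*

Proof. Since $\kappa A\cdot\Gamma=24/55>16/55$, the curve $\Gamma$ is not integral. Let $C$ be any component. Write $\theta_r=\theta_{P_r}$, and put $\theta_r=0$ if $P_r\notin C$. By Lemmas 2.1 and 3.3,
$$\theta_3\in\{0,\tfrac13,\tfrac23\},\qquad\theta_5\in\{0,\tfrac15,\tfrac35,\tfrac45\}.$$

Suppose that $P_{11}\in C$, and put $\tau=\tau_{P_{11}}$. If $C$ is smooth there, then $\tau\in\{2,8,9\}$. Otherwise Lemma 3.3 gives $\tau\in\{1,2,3,4\}$.

For $\tau=1$, the orders of the coordinates on $C$ are congruent to $2,8,9$ modulo $11$, so $t^5\notin\widehat{\mathcal O}_{C,P_{11}}$. For $\tau=3$, they are congruent to $8,10,3$, so $t^2\notin\widehat{\mathcal O}_{C,P_{11}}$. These two powers have weights $-6$ and $-5$, respectively, contradicting Lemma 3.3. Therefore
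$$\theta_{11}\in\{0,\tfrac4{11},\tfrac5{11},\tfrac6{11},\tfrac8{11}\}.$$

Since $0<A\cdot C\le8/55$, we have $47/55\le\theta_3+\theta_5+\theta_{11}<1$. Exactly seven triples satisfy this.

| $(\theta_3,\theta_5,\theta_{11})$ | outcome |
|---|---|
| $(\frac13,\frac15,\frac4{11})$, $(\frac13,\frac15,\frac5{11})$ | (3) fails for $m=2$ |
| $(0,\frac15,\frac8{11})$, $(\frac23,\frac15,0)$ | (3) fails for $m=4$ |
| $(\frac13,0,\frac6{11})$ | (3) fails for $m=5$ |
| $(\frac13,\frac35,0)$ | $A\cdot C=11/165$ |
| $(0,\frac35,\frac4{11})$ | $A\cdot C=6/165$ |

The only solution of $11n+6n'=24$ in nonnegative integers is $(n,n')=(0,4)$. So every component is of the last type and contains both $P_5$ and $P_{11}$. By Lemma 3.3 there is only one component. It is smooth at $P_{11}$ as well, because $\tau_{P_{11}}=8\equiv-3$. ∎

**Lemma 3.7.** *No ℚ-Fano threefold has the invariants of Case 6.*

Proof. Let $C$ be as in Lemma 3.6, and let $\ell$ be the ample generator of $\operatorname{Pic}C$. Then $\mathcal O_C(1)=\ell^2$ and $\omega_C=\ell^{-16}$. For $j<20$,
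$$H^0(\ell^j)\neq0\iff j\in\{0,5,10,11,15,16\}. \tag{6}$$
Every vector bundle on $C$ is a sum of powers of $\ell$, since its graded module of sections is reflexive over a polynomial ring in two variables, hence free.

**The conormal bundle.** The weights of $\mathcal N$ are $1,4$ at $P_5$ and $2,9$ at $P_{11}$. A line bundle with a local generator of weight $w$ is locally isomorphic to $\mathcal O_C(-w)=\ell^{-2w}$. So if $\ell^n$ is a subbundle or a quotient bundle of $\mathcal N$, then $n\equiv\pm2\pmod5$ and $n\equiv\pm4\pmod{11}$. Equivalently,
$$n\equiv\pm7\text{ or }\pm18\pmod{55}. \tag{7}$$
By Lemma 3.4, $\det\mathcal N=\ell^{-55i}$ with $i\ge0$.

Let $\mathcal E$ be the quotient of $\mathcal N$ by the saturation of the subsheaf generated by $x_2$ and $x_3$. It has rank one or two, since $\Gamma$ is not reduced. It defines a subcurve $Z\subset\Gamma$ with
$$0\to\mathcal E\to\mathcal O_Z\to\mathcal O_C\to0.$$
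The multiplicity of $Z$ is at most three, so $Z\ne\Gamma$. Lemma 3.2 gives $H^1(\mathcal E(m))=0$ for $-6\le m\le-1$.

Let $\ell^e$ be a summand of $\mathcal E$. By Serre duality, $\ell^j$ has no sections for
$$j=-e-4,\ -e-6,\ -e-8,\ -e-10,\ -e-12.$$
One of these five numbers is divisible by $5$, and it must be negative. Hence $e\ge-11$, and then $e\ge-7$ by (7).

If $\mathcal E$ has rank two, it follows that $\mathcal N=\ell^7\oplus\ell^{-7}$. If $\mathcal E=\ell^e$ has rank one, the kernel $\ell^n$ of $\mathcal N\to\mathcal E$ receives a nonzero map from $\ell^{-4}$ or $\ell^{-6}$. Then $n\ge-6$, so $n\ge7$ by (7). As $n+e\le0$, we get $(n,e)=(7,-7)$.

In both cases $i=0$. Thus $X$ is smooth along $C$, and there is an exact sequence
$$0\to\mathcal K\to\mathcal N\to\ell^{-7}\to0,\qquad\mathcal K=\ell^7.$$

**Expansions along $C$.** An element of $R_m$ vanishing on $C$ has a linear part in $H^0(\mathcal N(m))$. If that vanishes, it has a quadratic part in $H^0(S^2\mathcal N(m))$. The bundle $S^2\mathcal N$ is filtered with quotients $\mathcal K^2=\ell^{14}$, $\mathcal O_C$ and $\ell^{-14}$. We now apply (6), omitting the twists from the notation.

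- The linear part of $x_3$ is zero, since $\ell^{13}$ and $\ell^{-1}$ have no sections. Its quadratic part lies in $\mathcal K^2$, since $\ell^6$ and $\ell^{-8}$ have none.
- The linear part of $x_2$ lies in $\mathcal K$, and it is nonzero. Otherwise the quadratic part would vanish too, since $\ell^{18}$, $\ell^4$ and $\ell^{-10}$ have no sections. Then $\Gamma$ would have multiplicity at least six.
- Every element of $R_4$ vanishes on $C$ and has its linear part in $\mathcal K$, since $\ell^8$ and $\ell$ have no sections.

Thus $\mathcal E=\ell^{-7}$. The generic local ring of $\Gamma$ is a discrete valuation ring modulo the fourth power of a uniformizer $z$, and $Z$ is defined there by $z^2$. Since $\bar R$ is Cohen–Macaulay, the saturated ideal $J\subset\bar R$ of $Z$ satisfies
$$J=(0:J),\qquad J^2=0.$$

**A relation of degree eight.** Choose $x_4\in R_4\setminus\mathbb Cx_2^2$. Its image in $\bar R$ belongs to $J$. Hence
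$$x_4^2=x_3y_5+x_2y_6 \tag{8}$$
for some $y_5\in R_5$ and $y_6\in R_6$.

By (6), $y_6$ vanishes on $C$. The quadratic parts of $x_4^2$ and $x_3y_5$ lie in $\mathcal K^2$, and $x_2$ has a nonzero linear part in $\mathcal K$. So (8) forces the linear part of $y_6$ into $\mathcal K$. In other words, the image of $y_6$ belongs to $J_6$.

By (2), the space $J_6$ is dual to $H^1(\mathcal O_Z(-9))$. This group vanishes, because
$$H^1(\ell^{-18})^\vee=H^0(\ell^2)=0,\qquad H^1(\ell^{-25})^\vee=H^0(\ell^9)=0.$$
Therefore $y_6\in x_2R_4+x_3R_3$. Since $x_4$ and $x_2^2$ span $R_4$, equation (8) now shows that
$$(x_4-\lambda x_2^2)(x_4-\mu x_2^2)\in(x_3)$$
for some $\lambda,\mu\in\mathbb C$.

The element $x_3$ is prime, because $R$ is factorial and $R_1=0$. So it divides one of the two nonzero factors of degree four. This contradicts $R_1=0$. ∎

Lemmas 3.5 and 3.7 give the following.

**Theorem 1.** *There is no ℚ-Fano threefold of index $8$ with basket $(7,13)$ and $A^3=4/91$, and none with basket $(3,5,11)$ and $A^3=4/165$.*

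## 4. Structure theorem

We turn to Cases 1–4, where we determine first $\Gamma$ and then $R$.

**Lemma 4.1.** *In Cases 1–4 the curve $\Gamma$ is integral.*

Proof. Suppose not. With $N$ as in (5), write $A\cdot\Gamma=\delta/N$. Every component has degree $k/N$ with $0<k<\delta$. If it misses $P_7$, then $7\mid k$. If it contains $P_7$, it is smooth there, and (5) and Lemma 2.1 leave the following values.

| Case | $N$ | $\delta$ | $k \bmod 7$ | possible $k$ |
|---|---|---|---|---|
| 1 | 70 | 4 | $3,4,6$ | $3$ |
| 2 | 84 | 8 | $1,3,6$ | $1,3,6$ |
| 3 | 70 | 6 | $1,5,6$ | $1,5$ |
| 4 | 35 | 3 | $3,4,5$ | none |

We claim that $k=1$ does not occur. In Case 2 it would give $\theta_{P_7}=4/7$, so the other $\theta_P$ would add up to $5/12$. These numbers belong to $\{\frac14,\frac13,\frac12,\frac23,\frac34\}$, so this is impossible. In Case 3 the $\theta_P$ would add up to $69/70$, so they would be $\frac12,\frac15,\frac27$. This violates (3) for $m=3$.

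In each case, $\delta$ is not a sum of the remaining values of $k$ and multiples of $7$. This is a contradiction. ∎

Define integers $(r,k,w,d)$ in Cases 1–4, respectively, by
$$(5,2,6,12),\quad(3,2,5,10),\quad(5,3,4,12),\quad(5,3,4,12).$$
Thus $d=r+7=kw$ and $A\cdot\Gamma=k/(7r)$.

**Lemma 4.2.** *In Cases 1–4 we have*
$$R\simeq\mathbb C[x_a,x_b,x_w,x_r,x_7]/(F),$$
*where $F$ has degree $d$ and $F\equiv x_rx_7-x_w^k$ modulo $(x_a,x_b)$.*

Proof. In each case $\kappa A\cdot\Gamma=\frac1r+\frac17$. By Lemmas 3.1 and 4.1, we have $\Gamma\simeq\mathbb P(r,7)$, and $\mathcal O_\Gamma(1)$ is the $k$-th power of the ample generator of its Picard group.

Since $\bar R$ has depth two, it is the full section ring of $\mathcal O_\Gamma(1)$. So it is the $k$-th Veronese subring of $\mathbb C[s,t]$, where $\deg s=r$ and $\deg t=7$.

As $k$ divides $r+7$ and is prime to $7$, a monomial $s^it^j$ belongs to this subring exactly when $i\equiv j\pmod k$. Thus $\bar R$ is generated by $x_r=s^k$, $x_7=t^k$ and $x_w=st$, with the single relation $x_rx_7=x_w^k$.

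Finally, generators and relations of a positively graded ring lift from its quotient by a homogeneous nonzerodivisor of positive degree. This is the hyperplane section principle (see [M1], [P2, §3]). Applying it to $x_b$ and then to $x_a$ proves the lemma. ∎

Combining Proposition 1, Theorem 1 and Lemma 4.2, we obtain the classification. The existence of each family is known [BS], [P2].

**Theorem 2.** *A ℚ-Fano threefold of index $q\ge8$ belongs to one of the following twelve families, all of which occur.*

| $q$ | threefolds |
|---|---|
| 19 | $\mathbb P(3,4,5,7)$ |
| 17 | $\mathbb P(2,3,5,7)$ |
| 13 | $\mathbb P(1,3,4,5)$; $\ X_{12}\subset\mathbb P(3,4,5,6,7)$ |
| 11 | $\mathbb P(1,2,3,5)$; $\ X_{12}\subset\mathbb P(1,4,5,6,7)$; $\ X_{10}\subset\mathbb P(2,3,4,5,7)$ |
| 9 | $X_6\subset\mathbb P(1,2,3,4,5)$; $\ X_{12}\subset\mathbb P(2,3,4,5,7)$ |
| 8 | $X_6\subset\mathbb P(1,2,3,3,5)$; $\ X_{10}\subset\mathbb P(1,2,3,5,7)$; $\ X_{12}\subset\mathbb P(1,3,4,5,7)$ |

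## 5. Equations and moduli

We finish by describing all the members of the four families in Lemma 4.2.

**Proposition 2.** *In suitable coordinates, $F=x_rx_7+g(x_a,x_b,x_w)$, where $g$ is as follows and $\lambda_i\in\mathbb C$.*

*Case 1:* $\ g=x_6^2+x_4^3+\lambda_1x_1^8x_4+\lambda_2x_1^{12}$.

*Case 2:* $\ g=x_5^2+x_2Q$, *with* $Q=x_4^2+x_2^4$, $\ x_4^2$, $\ x_2^2x_4$ *or* $x_2^4$.

*Case 3:* $\ g=x_4^3+x_3^4+(\lambda_1x_2x_3^2+\lambda_2x_2^4)x_4+\lambda_3x_2^3x_3^2+\lambda_4x_2^6$.

*Case 4:* $\ g=x_4^3+x_3^4+(\lambda_1x_1^2x_3^2+\lambda_2x_1^5x_3+\lambda_3x_1^8)x_4+\lambda_4x_1^6x_3^2+\lambda_5x_1^9x_3+\lambda_6x_1^{12}$.

Proof. Since $d<14$, the polynomial $F$ is linear in $x_7$. Take the coefficient of $x_7$ as the new $x_r$, and absorb the other multiples of $x_r$ into $x_7$. This gives $F=x_rx_7+g$, and $x_w^k$ occurs in $g$.

In Case 1 the monomial $x_4^3$ occurs in $g$, since $X$ has no point of index $4$. In Cases 3 and 4 the monomial $x_3^4$ occurs, since $X$ has no point of index $3$. Rescaling the variables and completing the powers gives the stated forms.

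In Case 2 we have $g=x_5^2+x_2Q$, where $Q$ is a quadratic form in $x_4$ and $x_2^2$. It is nonzero, since $R$ is factorial. Rescalings and the substitutions $x_4\mapsto x_4+cx_2^2$ bring $Q$ to exactly one of the four stated forms. ∎

**Theorem 3.** *Every equation in Proposition 2, for all values of the $\lambda_i$, defines a ℚ-Fano threefold of the corresponding case. Case 2 consists of exactly four isomorphism classes. Cases 1, 3 and 4 depend on $1$, $3$ and $5$ moduli, respectively.*

Proof. The polynomial $g$ is irreducible. In Cases 1, 3 and 4 this holds already modulo $x_a$. In Case 2 it holds because $x_2Q$ is not a square.

Hence $x_r$ is prime in the ring defined by $F$, and inverting it gives a localized polynomial ring. By Nagata's criterion the ring is factorial. Only finitely many points of the hypersurface have a nontrivial stabilizer. So its class group is generated by $\mathcal O(1)$, and adjunction gives $-K=\mathcal O(q)$.

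The singular locus of the affine cone is $\{x_r=x_7=0\}\cap\operatorname{Sing}\{g=0\}$, which has dimension at most one. So all the singularities of the threefold are isolated. They have the following forms.

- The points $P_r$ and $P_7$ are cyclic quotients with weights $(a,b,w)$. These weights are prime to the index, and two of them add up to zero modulo the index.
- A singular point of index one has an equation $uv+f(z,t)=0$.
- A point of index two has the form $\{uv+f(z^2,t)=0\}/\mu_2(1,1,1,0)$.
- The point of index four in Case 2 is either $\frac14(1,1,3)$ or
$$\{uv+z^2+t^n=0\}/\mu_4(1,1,3,2),\qquad n=3\text{ or }5.$$

All of these are terminal [R, §§3, 5, 6]. This proves the first assertion.

An isomorphism between two of these threefolds preserves $A$, so it comes from a graded change of the five variables. Such a change preserves the coefficient $x_r$ of $x_7$ up to a scalar. Reducing modulo $x_r$, we see that two threefolds are isomorphic exactly when their polynomials $g$ agree up to a scalar and a graded change of $x_a,x_b,x_w$.

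In Case 2 this gives the four classes. In the other cases, the substitutions that complete the powers are uniquely determined. So two normal forms are equivalent only through rescalings of the variables. Up to a finite group, these act on the $\lambda_i$ through the rescaling of $x_a$ alone. Cases 1, 3 and 4 have $2$, $4$ and $6$ parameters, hence $1$, $3$ and $5$ moduli. ∎
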